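\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Single-image momentum-resolved Raman spectroscopy of trapped interacting Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We show theoretically that momentum-resolved Raman spectroscopy can
deliver the occupied one-body spectral function of an interacting
Fermi gas in one time-of-flight image, without a frequency scan. A
state-dependent force cancels exactly the effect of a harmonic trap
on the Doppler shift. For comparison, we prove that conventional
radio-frequency spectroscopy needs $M-1$ images to weigh $M$ spectral
lines, and that ordinary Raman pulses in a trap have a minimum line
width, at fixed efficiency, which grows with the size of the cloud.

\end{abstract}

\maketitle

Ultracold Fermi gases have become a testing ground for theories of
strongly correlated matter, because their interaction, geometry and
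temperature can be set independently \cite{Giorgini,Bloch}. The
crossover from Bardeen-Cooper-Schrieffer (BCS) superfluidity to
Bose-Einstein condensation (BEC) is the best studied example. Many of
its central questions, such as the size of the pairing gap, the
lifetime of quasiparticles and the existence of a pseudogap, concern
the one-body spectral function. Tools that resolve this function in
both momentum and energy are therefore of particular value.

The standard tool is momentum-resolved radio-frequency (RF)
spectroscopy. It has been applied to trapped three-dimensional
\cite{Stewart,Gaebler} and two-dimensional \cite{Feld} gases, to the
center of a cloud \cite{Sagi}, and to a homogeneous unitary gas
\cite{Li}. The energy axis is built up from many images, one for each
frequency, so the cloud and the magnetic field must be reproducible.
Reference \cite{Li} required a field stability at the level of 0.1 ppm.
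Raman spectroscopy was proposed by Dao \emph{et al.}
\cite{Dao07,Dao09}, whose treatment of a trapped final state assumes
that the transferred atoms are not accelerated during the pulse. Wang
\emph{et al.} \cite{Wang} demonstrated it in a non-interacting gas by
scanning the frequency. Fu \emph{et al.} \cite{Fu} then obtained a
molecular binding energy from the distance between two peaks in one
image, but still scanned the frequency to obtain the spectral
function. Raman pulses have also measured the momentum distribution
of a weakly interacting gas \cite{Shkedrov}, and a recent
interferometric proposal gives the Green's function at a chosen
momentum and delay \cite{Weitenberg}. To our knowledge, no scheme for
these gases gives the momentum and energy dependence together in one
image.

In this paper, we derive such a scheme. For a gas with an axis of
symmetry, one Raman image is a rearrangement of the whole set of RF
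images within a wide energy window. For a gas without symmetry, a
pulse train gives the same set with an explicit error bound. These
statements hold in linear response, for arbitrary interactions in the
gas and without a local density approximation. For the trapped
non-interacting gas the solution is exact at any pulse strength. We
also prove two lower bounds which show that conventional RF and Raman
pulses cannot do the same. The scheme builds on Doppler selection
\cite{Kasevich,Wang,Fu}, on the single-scan encoding of spectra by
gradients in magnetic resonance and in optical clocks
\cite{Frydman,Marti}, and on the imitation of photon recoil by
gradient pulses \cite{Anderson,Xu}. No experiment or simulation is
reported.

The Raman process moves atoms from a state $|\uparrow\rangle$ of the
gas to an empty state $|\downarrow\rangle$. We set $\hbar=1$ and use
the frame rotating at the bare transition frequency. The gas may have
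several components. Its Hamiltonian $H_{g}$ contains arbitrary
interactions and potentials, and its state need not be in
equilibrium. As usual in photoemission, the $|\downarrow\rangle$ atoms
are assumed not to interact with anything. Their Hamiltonian is
\begin{equation}
h=\frac{\mathbf{p}^{2}}{2m}+\frac{m}{2}
\left[\omega^{2}(x^{2}+y^{2})+\omega_{z}^{2}z^{2}\right],
\end{equation}
where $\omega=\omega_{z}=0$ is allowed. For $|t|\le T$ they also feel
a uniform force $F(t)$ along $\hat{x}$, and
\begin{align}
H={}&H_{g}+\int d^{3}r\,\psi_{\downarrow}^{\dagger}
[h-F(t)x]\psi_{\downarrow}\nonumber\\
&+\Big[\frac{\Omega(t)}{2}e^{-i\phi(t)}\!\int d^{3}r\,e^{iq(t)x}
\psi_{\downarrow}^{\dagger}\psi_{\uparrow}+\mathrm{H.c.}\Big].
\end{align}
Here $\Omega(t)$ is the complex Raman coupling, and the laser phase
$\phi=\int_{0}^{t}q^{2}dt'/2m$ accounts for the recoil energy. While
the light is on, $q(t)$ is the wave vector difference of the beams.
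While it is off, $q(t)$ is only an auxiliary function.

The difficulty in a trap is that $p_{x}$, and with it the Doppler
shift, changes during the pulse. To remove this effect we choose a
function $a(t)$ with a continuous derivative and set
\begin{equation}
q=m\dot{a}\cos\omega t,\qquad
F=\dot{q}-m\omega\dot{a}\sin\omega t. \label{force}
\end{equation}
The motion of a $|\downarrow\rangle$ atom is then solved by
\begin{equation}
U(t)=e^{-i\phi(t)}e^{iq(t)x}e^{-iht}e^{-ia(t)p_{x}}. \label{U}
\end{equation}
To check this, we use
$e^{-iht}p_{x}e^{iht}=p_{x}\cos\omega t+m\omega x\sin\omega t$ and
$e^{iqx}p_{x}e^{-iqx}=p_{x}-q$, which give
\begin{align}
i\dot{U}U^{\dagger}={}&h+(p_{x}-q)\Big(\dot{a}\cos\omega t-\frac{q}{m}\Big)
\nonumber\\
&-(\dot{q}-m\omega\dot{a}\sin\omega t)\,x .
\end{align}
By Eq.~(\ref{force}) the right side equals $h-Fx$.

We now expand the two fields in moving modes,
\begin{align}
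b_{\mathbf{k}}(t)&=\int d^{3}r\,\langle\mathbf{k}|U^{\dagger}(t)|\mathbf{r}\rangle
\,\psi_{\downarrow}(\mathbf{r},t),\nonumber\\
c_{\mathbf{k}}(t)&=\int d^{3}r\,\langle\mathbf{k}|e^{iht}|\mathbf{r}\rangle
\,\psi_{\uparrow}(\mathbf{r},t).
\end{align}
Since $U^{\dagger}e^{-i\phi}e^{iqx}=e^{iap_{x}}e^{iht}$, the coupling
is diagonal in $\mathbf{k}$, and the exact Heisenberg equation is
\begin{equation}
i\dot{b}_{\mathbf{k}}=\tfrac{1}{2}\Omega(t)\,e^{ik_{x}a(t)}c_{\mathbf{k}}.
\label{eom}
\end{equation}
RF spectroscopy is the case $a=0$. Thus the only effect of the recoil
and the force is that each value of $k_{x}$ sees the drive with its
own phase $k_{x}a(t)$.

The populations
$n(\mathbf{k})=\langle b_{\mathbf{k}}^{\dagger}b_{\mathbf{k}}\rangle$
at $t=T$ can be imaged directly. Commuting $e^{iqx}$ through
$e^{-ihT}$ shows that $U(T)|\mathbf{k}\rangle$ equals
$e^{-ihT}|\mathbf{k}+k_{0}\hat{x}\rangle$ up to a phase, where
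$k_{0}=q(T)\cos\omega T$ is a known offset. Let the atoms stay in the
trap until a time $t_{1}\ge T$ and then fly freely for a time $t_{f}$,
with $\cot\omega t_{1}=\omega t_{f}$. This is matter-wave focusing
\cite{Shvarchuck}. In terms of $x(t)=e^{iht}xe^{-iht}$ and the
corresponding $p_{x}(t)$, the final position is
\begin{equation}
x(t_{1})+\frac{t_{f}}{m}p_{x}(t_{1})
=\pm\sqrt{t_{f}^{2}+\omega^{-2}}\;\frac{p_{x}}{m},
\end{equation}
and likewise for $y$. An image taken along $\hat{z}$ therefore gives
$\bar{n}(k_{x},k_{y})$, where a bar denotes the integral over $k_{z}$.
For $\omega=0$ an ordinary long time of flight is used.

We write $a(t)=v\,s(t)$ with a constant velocity $v>0$. There are
three useful ways to satisfy Eq.~(\ref{force}).

(i) Steered beams. We take $s=t$, $q=mv\cos\omega t$ and
$F=-2mv\omega\sin\omega t$. The pulse may have any length.

(ii) Fixed beams. We take $q=mv$, $T<\pi/2\omega$ and
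\begin{equation}
s(t)=\frac{\mathrm{artanh}(\sin\omega t)}{\omega},\qquad
F=-q\omega\tan\omega t. \label{fixed}
\end{equation}

(iii) Fixed beams and a pulse train. The light is on only for short
pulses, treated as instantaneous, at times $t_{j}=j\tau$ with
$\cos\omega t_{j}\ne0$. We prescribe $a(t_{j})=vt_{j}$ and
$\dot{a}(t_{j})=q/(m\cos\omega t_{j})$, with $q$ the optical value,
and join these data by cubic polynomials. Then $s=t$ whenever the
light is on. Here $v$ is not tied to the photon recoil. It can be
raised at will, at the cost of a force of order $mv/\tau$.

For $\omega=0$, (i) and (ii) both reduce to an ordinary Raman pulse
with no force.

Let the coupling be $\Omega(t)=\Omega_{0}(t)e^{-i\delta s(t)}$ with one
fixed detuning $\delta$. We integrate Eq.~(\ref{eom}) and use the fact
that $|\downarrow\rangle$ is initially empty. To second order in
$\Omega_{0}$, the field $\psi_{\uparrow}$ evolves with $H_{g}$ alone,
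and we obtain
\begin{equation}
n(\mathbf{k})=S(\mathbf{k},\delta-vk_{x}), \label{main}
\end{equation}
where
\begin{align}
S(\mathbf{k},\nu)={}&\frac{1}{4}\int dt\,dt'\,\Omega_{0}(t)\Omega_{0}^{*}(t')
\,e^{-i\nu[s(t)-s(t')]}\nonumber\\
&\times\langle c_{\mathbf{k}}^{\dagger}(t')c_{\mathbf{k}}(t)\rangle .
\label{S}
\end{align}
The function $S$ does not depend on $v$. It is exactly the momentum
distribution that an RF pulse $\Omega_{0}(t)e^{-i\nu s(t)}$ would
produce from the same gas in the same trap. In cases (i) and (iii)
this RF pulse has the constant detuning $\nu$. In case (ii) it has a
known chirp, since $s\simeq t+\omega^{2}t^{3}/6$.

For a stationary gas and an untrapped final state, we define the
occupied spectral function $A$ from the momentum components of
$\psi_{\uparrow}$ by
$\langle\psi_{\mathbf{k}}^{\dagger}(t')\psi_{\mathbf{k}}(t)\rangle
=\int dE\,A(\mathbf{k},E)e^{-iE(t-t')}$. Then
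\begin{equation}
S(\mathbf{k},\nu)=\int dE\,A(\mathbf{k},E)\,
K\Big(\nu+E-\frac{k^{2}}{2m}\Big), \label{SA}
\end{equation}
where $K(\nu)=\frac{1}{4}|\int\Omega_{0}e^{-i\nu t}dt|^{2}$ is the
resolution function of the pulse. In this limit Eq.~(\ref{main}) is
the finite-pulse form of the rate in Ref.~\cite{Dao09}. With a trapped
final state, $S$ is the trap-averaged spectrum recorded in RF
experiments such as Ref.~\cite{Stewart}. Our task is to recover $S$, as
a function of both arguments, from the single function $\bar{n}$.

Suppose first that $H_{g}$ and the state of the gas are invariant
under rotations about $\hat{z}$. The RF experiments that use an
inverse Abel transform already rely on such a symmetry. Because $h$
shares it, $\bar{S}$ depends on momentum only through
$k=(k_{x}^{2}+k_{y}^{2})^{1/2}$. The detuning in Eq.~(\ref{main}) does
not involve $k_{z}$, so that
$\bar{n}(k_{x},k_{y})=\bar{S}(k,\delta-vk_{x})$. Hence
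\begin{equation}
\bar{S}(k,\nu)=\bar{n}\big(u,\sqrt{k^{2}-u^{2}}\,\big),\qquad
u=\frac{\delta-\nu}{v}, \label{invert}
\end{equation}
for all $k$ and $\nu$ with $|\nu-\delta|\le vk$. Each circle in the
image is an energy distribution curve, and the polar angle takes the
place of the frequency scan. No model of the line shape enters, and no
deconvolution is needed. If $S$ is spherically symmetric, then
\begin{equation}
S(k,\nu)=-\frac{1}{\pi}\int_{k}^{\infty}
\frac{\partial_{k'}\bar{S}(k',\nu)}{\sqrt{k'^{2}-k^{2}}}\,dk' .
\end{equation}
This Abel inversion uses only $k'\ge k$, so it needs no data from
outside the window $|\nu-\delta|\le vk'$.

The window is wide enough for a paired gas. In mean-field theory the
branch occupied at zero temperature lies at
$\nu(k)=\xi+\sqrt{\xi^{2}+\Delta^{2}}$, where $\xi=k^{2}/2m-\mu$,
$\mu$ is the chemical potential and $\Delta$ is the gap. From
$0\le d\nu/d\xi\le2$ we get $0\le\nu(k)-\nu(0)\le k^{2}/m$. With
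$\delta=\nu(0)$ and $v=q/m$, one image thus contains this branch for
all $k\le q$, throughout the BEC-BCS crossover.

The pulse train (iii) removes both the window and the need for
symmetry. By Eq.~(\ref{S}), $S$ is then periodic in $\nu$ with period
$2\pi/\tau$. As in any stroboscopic measurement, this period should
exceed the bandwidth of interest. For every $\nu$, Eq.~(\ref{main})
now gives $\bar{S}(k_{x},k_{y},\nu)$ exactly on the lines
\begin{equation}
k_{x}=\frac{\delta-\nu}{v}+l\kappa,\qquad \kappa=\frac{2\pi}{v\tau},
\end{equation}
with $l$ any integer. For an axially symmetric gas this determines
$\bar{S}$ at all energies and all $k\ge\kappa/2$. For a general gas,
let $\bar{S}_{\rm rec}$ take the value measured on the nearest line.
Then, for every $\nu$,
\begin{equation}
\int d^{2}k\,|\bar{S}_{\rm rec}-\bar{S}|
\le\frac{\kappa}{2}\int d^{2}k\,|\partial_{k_{x}}\bar{S}|
\le\kappa X\int d^{2}k\,\bar{S}. \label{error}
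\end{equation}
Here $X^{2}=\mathrm{Tr}(x\rho x)/\mathrm{Tr}\rho$, and $\rho$ is the
one-body density matrix of the RF-transferred atoms in the modes
$b_{\mathbf{k}}$, so that $S=\langle\mathbf{k}|\rho|\mathbf{k}\rangle$.

For the first inequality, we bound the error at $k_{x}$ by the
integral of $|\partial_{k_{x}}\bar{S}|$ from the nearest line to
$k_{x}$, and integrate over each half strip of width $\kappa/2$. For
the second, we note that
\begin{equation}
|\partial_{k_{x}}S|=2|\mathrm{Im}\langle\mathbf{k}|x\rho|\mathbf{k}\rangle|
\le2\sqrt{S\,\langle\mathbf{k}|x\rho x|\mathbf{k}\rangle},
\end{equation}
and apply the Cauchy-Schwarz inequality to the integral over
$\mathbf{k}$. The middle integral in Eq.~(\ref{error}) is independent
of $v$. Whenever it is finite, the error therefore vanishes at least
as fast as $1/v$. For a spectrum that varies on the scale of the Fermi
momentum $k_{F}$, the relative error is at most of order
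$\kappa/k_{F}$.

All energies are recorded in the same run. In cases (i) and (iii), a
shift of the bare transition frequency that is constant during the
pulse only changes $\delta$. It translates the reconstructed spectrum
rigidly and leaves gaps and line widths unchanged. Shot noise is not
reduced. Divide the image into $J$ cells, and suppose that the
variance of each count is at most $f$ times its mean. By the
Cauchy-Schwarz inequality, the expected sum of the absolute count
errors is then at most $(fJN_{\downarrow})^{1/2}$, where
$N_{\downarrow}$ is the mean number of transferred atoms. The saving
is in the number of images, and not in the number of atoms needed per
cell.

We turn to the RF spectrum and ask whether better pulses could achieve
the same saving. By conventional RF spectroscopy we mean imaging the
atoms transferred by a weak, spatially uniform coupling of arbitrary
waveform, with $F=0$. Consider non-interacting atoms in the trap $h$,
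with $M$ dressed internal states $|j\rangle$ of energies $-\nu_{j}$,
where $\nu_{j}=2\pi j/M\tau$. Each dressed state has the same known
stationary density matrix $\gamma$, with momentum distribution
$n_{0}$, and there is no coherence between them. The probed state is
$|\uparrow\rangle=\sum_{j}\sqrt{w_{j}}|j\rangle$, and the unknown
spectral weights obey $w_{j}\ge0$ and $\sum_{j}w_{j}=1$. Since
$c_{\mathbf{k}}(t)=\sum_{j}\sqrt{w_{j}}e^{i\nu_{j}t}c_{j\mathbf{k}}$,
\begin{equation}
S(\mathbf{k},\nu)=n_{0}(\mathbf{k})\sum_{j}w_{j}K(\nu-\nu_{j}).
\end{equation}
A train of $M$ equal pulses of area $\theta$ has
$K(\nu_{i}-\nu_{j})=(M\theta/2)^{2}\delta_{ij}$. On the line
$k_{x}=(\delta-\nu_{j})/v$ the Raman image is therefore
$(M\theta/2)^{2}w_{j}\bar{n}_{0}$, and one noise-free image gives all
the weights.

In contrast, any conventional RF procedure that uses $L$ noise-free
images returns an estimate $\hat{w}$ with
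\begin{equation}
\max_{w}\sum_{j=1}^{M}|\hat{w}_{j}-w_{j}|\ge1-\frac{L+1}{M}.
\label{rfbound}
\end{equation}
This holds even if each waveform is chosen as a function of the
earlier images.

To prove it, we observe that the $l$th pulse produces the density
matrix $\gamma\sum_{j}K_{lj}w_{j}$, where
$K_{lj}=\frac{1}{4}|\int\Omega^{(l)}e^{i\nu_{j}t}dt|^{2}$. Its image
therefore reveals one linear combination of the weights. Run the
procedure on $w_{j}=1/M$, which fixes the $L$ pulses. The conditions
$|z_{j}|\le1$, $\sum_{j}z_{j}=0$ and $\sum_{j}K_{lj}z_{j}=0$ for all
$l$ define a non-empty bounded polytope. At a vertex $M$ independent
constraints are active, so at least $M-L-1$ of the $z_{j}$ equal
$\pm1$. Both $w_{j}^{\pm}=(1\pm z_{j})/M$ are admissible weights. By
induction on $l$ they lead to the same pulses and the same images, and
hence to the same $\hat{w}$. But
$\sum_{j}|w_{j}^{+}-w_{j}^{-}|\ge2(M-L-1)/M$, so the error for one of
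them is at least half of this. Equation (\ref{rfbound}) follows, and
an exact determination needs at least $M-1$ images.

We now return to the system of Ref.~\cite{Wang}, a non-interacting gas
with the same trap for both states. In this case Eq.~(\ref{eom}) is
completed by
$i\dot{c}_{\mathbf{k}}=\frac{1}{2}\Omega^{*}e^{-ik_{x}a}b_{\mathbf{k}}$,
so every $\mathbf{k}$ is a closed two-level system at any pulse
strength. For fixed beams we use $s$ from Eq.~(\ref{fixed}) as the
time variable, with $dt/ds=\cos\omega t=\mathrm{sech}\,\omega s$. The
equations become those of an untrapped atom with detuning
$\delta-vk_{x}$ and envelope $\Omega_{0}\,\mathrm{sech}\,\omega s$.
Half a trap period is mapped onto the whole $s$ axis. A flat pulse
with $T\to\pi/2\omega$ therefore realizes the Rosen-Zener model
\cite{Rosen}, whose transition probability gives
\begin{equation}
n(\mathbf{k})=n_{0}(\mathbf{k})\,
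\sin^{2}\Big(\frac{\pi\Omega_{0}}{2\omega}\Big)\,
\mathrm{sech}^{2}\Big[\frac{\pi(\delta-vk_{x})}{2\omega}\Big].
\label{RZ}
\end{equation}
The line has no side lobes, and the transfer on resonance is complete
for $\Omega_{0}=\omega$. Its area divided by its height is
$W=4\omega/\pi$, whatever the size of the cloud. The force diverges at
the ends of this ideal pulse. Stopping at $T<\pi/2\omega$ changes the
transition amplitude by at most half the omitted pulse area,
$\Omega_{0}(\pi/2\omega-T)$.

Without the force, shaping the pulse cannot give such a line in a
large cloud at comparable efficiency. Take $F=0$, a fixed $q=mv$, and
a weak pulse of any shape and duration. Only the motion along
$\hat{x}$ matters. Let the stationary gas have $N_{n}$ atoms in the
$n$th level of this motion, with energy $E_{n}$, and choose $N_{*}$
and $R$ such that
\begin{equation}
N_{n}\le\frac{N_{*}}{1+2E_{n}/m\omega^{2}R^{2}}\quad\mbox{for all } n.
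\label{occ}
\end{equation}
The transferred atoms have the density matrix
$\Lambda\gamma_{x}\Lambda^{\dagger}$, where
$\gamma_{x}=\sum_{n}N_{n}|n\rangle\langle n|$,
$\Lambda=\frac{1}{2}\int\Omega(t)e^{iqx(t)}dt$, and $\phi$ has been
absorbed in $\Omega$. Because $x(t)$ is periodic, we may replace
$\Omega(t)$ by $\sum_{l}\Omega(t+2\pi l/\omega)$ and integrate over
one period. We put $\mathcal{E}=\int|\Omega|^{2}dt$ for this folded
pulse.

Let $n_{1}(k_{x})$ and $n_{\downarrow}(k_{x})$ be the one-dimensional
momentum distributions of the gas and of the transferred atoms. We
define the line width $W$ and the efficiency $\eta$ by
\begin{equation}
W=\frac{vN_{\downarrow}}{\max n_{\downarrow}},\qquad
N_{\downarrow}=\eta\,\frac{\pi n_{1}(0)\mathcal{E}}{2v}.
\end{equation}
By Parseval's theorem, a long pulse tuned to $k_{x}=0$ in free space
has $\eta=1$. For every pulse in the trap,
\begin{equation}
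W\ge\frac{4\eta}{\sqrt{\pi}}\,\frac{n_{1}(0)}{N_{*}R}\;\omega\sqrt{qR}.
\label{floor}
\end{equation}

The proof has three steps. First, the oscillator Hamiltonian is at
least $m\omega^{2}x^{2}/2$, and inversion reverses inequalities
between positive operators. Hence Eq.~(\ref{occ}) implies
$\gamma_{x}\le N_{*}/(1+x^{2}/R^{2})$.

Second, $\langle k_{x}|e^{iqx(t)}$ equals
$\langle k_{x}-q\cos\omega t|$ up to a phase, and
$\int dx\,e^{iux}/(1+x^{2}/R^{2})=\pi Re^{-R|u|}$. It follows that
\begin{align}
n_{\downarrow}(k_{x})\le\frac{N_{*}R}{8}\int dt\,dt'\,
&|\Omega(t)\Omega(t')|\nonumber\\
&\times e^{-qR|\cos\omega t-\cos\omega t'|}. \label{kernel}
\end{align}

Third, two angles in $[0,\pi]$ that differ by $d$ have cosines that
differ by at least $2\sin^{2}(d/2)\ge2d^{2}/\pi^{2}$. For any $c$, the
part of a period on which $|\cos\omega t'-c|\le u$ thus has length at
most $2\pi\sqrt{u}/\omega$, and
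\begin{align}
\int dt'\,e^{-qR|\cos\omega t'-c|}
&\le\int_{0}^{\infty}du\,qR\,e^{-qRu}\,\frac{2\pi\sqrt{u}}{\omega}
\nonumber\\
&=\frac{\pi^{3/2}}{\omega\sqrt{qR}}.
\end{align}
Using $2|\Omega(t)\Omega(t')|\le|\Omega(t)|^{2}+|\Omega(t')|^{2}$ in
Eq.~(\ref{kernel}), we find
$n_{\downarrow}\le\pi^{3/2}N_{*}R\,\mathcal{E}/(8\omega\sqrt{qR})$,
which is Eq.~(\ref{floor}). The origin of time was arbitrary, so the
bound holds for any choice of the focusing time.

For a large cloud at zero temperature, with Fermi energy $E_{F}$ and
radius $R_{F}$ along $\hat{x}$, one has
$N_{n}=N_{*}(1-E_{n}/E_{F})^{2}$ below $E_{F}$ and
$n_{1}(0)=8N_{*}R_{F}/15\pi$. Since $(1-u)^{2}(1+2u)\le1$ on $[0,1]$,
Eq.~(\ref{occ}) holds with $R=R_{F}/\sqrt{2}$, and the bound becomes
\begin{equation}
W\ge0.45\,\eta\,\omega\sqrt{qR_{F}}. \label{floorTF}
\end{equation}
A weak pulse of the form used in Eq.~(\ref{RZ}), tuned to $k_{x}=0$,
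has $\eta=2/\pi$ and $W=4\omega/\pi$. At equal efficiency the force
therefore narrows the line by a factor of at least $0.2\sqrt{qR_{F}}$.
An ideal gas can also escape Eq.~(\ref{floor}) if it is released before
the pulse, as in Ref.~\cite{Shkedrov}. The force allows the gas to
remain trapped, which matters when it interacts.

To give the scale of these effects, we take the parameters of
Ref.~\cite{Wang} and neglect the temperature. There are $2\times10^{6}$
atoms of $^{40}$K, the trap frequencies are $2\pi\times(116,116,164)$
Hz, and 773 nm beams counterpropagate along $\hat{x}$. This geometry
has the symmetry needed for Eq.~(\ref{invert}). We find $q=16.3$
$\mu$m$^{-1}$, $k_{F}=15.4$ $\mu$m$^{-1}$ and $R_{F}=34$ $\mu$m. At
$k=k_{F}$ one image covers $\pm63$ kHz, or about $\pm2E_{F}$. Equation
(\ref{floorTF}) gives $W/2\pi\ge1.2\,\eta$ kHz, while Eq.~(\ref{RZ})
gives 0.15 kHz. A weak pulse with $T=\pi/4\omega$ and
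$\Omega_{0}\propto1/\cos\omega t$ is flat in $s$ and needs only a
finite force. It has $W=\pi/s(T)=2\pi\times0.41$ kHz and
$\eta=\omega s(T)=0.88$.

The largest force in this last pulse is $q\omega$. For the magnetic
moment difference $2\mu_{B}/9$ of neighboring Zeeman states, it
corresponds to a gradient of 61 G/cm. The gradient also exerts a force
on the gas. If all components feel the same force and the trap $h$,
and their interactions are translation invariant, the harmonic
potential theorem \cite{Dobson} shows that the gas moves rigidly along
a classical path $x_{c}(t)$. The coupling then acquires a known phase
$qx_{c}(t)$, which the lasers can cancel. These estimates leave out
trap anharmonicity, imaging resolution and collisions of the
transferred atoms, all of which an experiment would have to control.

In conclusion, we have shown that the frequency scan can be removed
from momentum-resolved Raman spectroscopy. In linear response and for
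a non-interacting final state, one image contains the momentum- and
energy-resolved spectrum of an interacting gas. The reconstruction is
exact within the Doppler window for an axially symmetric gas, and it
has the error bound (\ref{error}) for any gas. Conventional RF
spectroscopy needs a number of images proportional to the number of
lines, and ordinary Raman pulses in a trap obey the width bound
(\ref{floor}). Since equilibrium is not required for the
reconstruction, the method should be useful for gases after a quench
and for samples that cannot be prepared twice in the same way.

\end{document}
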